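\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Vortex energy and the monodromy of symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a conservation law for the energy density of $U(1)$ vortices, we give a short proof of M Usher's theorem that the symplectomorphisms defining his Floer homology for a fibered 3--manifold converge, as the vortex parameter $\tau$ grows, to the map induced by the monodromy on a symmetric product of the fiber. The argument needs no decay estimates, and improves the rate of convergence from $\tau^{-1/2}\log\tau$ to $\tau^{-1/2}$.
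\end{abstract}

\maketitle

\section{Background and summary of results}

An area-preserving diffeomorphism $\phi$ of a closed connected surface $(\Sigma,\omega)$ induces a homeomorphism $S^d\phi$ of the symmetric product $S^d\Sigma$. The fixed points of $S^d\phi$ are the collections of periodic orbits of total period $d$, and such collections underlie periodic Floer homology (see Hutchings and Sullivan \cite{HS}). Since $S^d\phi$ usually fails to be differentiable, symplectic Floer theory does not apply to it directly. D Salamon \cite{Sal} found a substitute by viewing $S^d\Sigma$ as a moduli space of vortices. His construction depends on a real parameter $\tau$ and produces a genuine symplectomorphism; T Perutz \cite{P} later extended it to surface bundles over arbitrary bases.

In \cite{U}, Usher used these symplectomorphisms to attach groups $HF$ to fibered 3--manifolds. That paper contains two structural theorems, on invariance and on cobordism maps, which come from applying general Floer-theoretic machinery and which we do not revisit. Our subject is its main analytic theorem, \cite[Theorem 1.7]{U}, which ties $HF$ to the dynamics of $\phi$.

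\subsection{Convergence of the monodromy}
Let $f\colon Y_\phi\to S^1$ be the mapping torus of $\phi$, and $\omega_\phi$ the closed 2--form on it induced by $\omega$. A class $h\in H_1(Y_\phi;\mathbb Z)$ with $d=h\cap[\mathrm{fiber}]\geq1$ singles out a homotopy class $p_h$ of sections of the associated bundle of symmetric products, and thereby a ``sector'' of fixed points. (When $d\le 0$, the group $HF$ is fixed by a convention and no vortices are involved.)

Fix an $\omega$--compatible complex structure $J_0$, with metric $g_0$. For $D=p_1+\dots+p_d$ and a function $\zeta$ on $\Sigma$ write $\zeta(D)=\sum\zeta(p_i)$, and set
\[
\rho(D,D')=\sup\{\,|\zeta(D)-\zeta(D')| : \zeta\in C^\infty(\Sigma),\ |d\zeta|_{g_0}\le 1\,\}.
\]
This is a metric on $S^d\Sigma$ (the Kantorovich distance). It satisfies
\begin{equation}\label{rho}
\rho\Big(\sum p_i,\sum q_i\Big)\le\sum\dist_{g_0}(p_i,q_i),
\end{equation}
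so it is continuous for the usual topology. As $S^d\Sigma$ is compact, $\rho$ induces that topology.

\begin{theorem}\label{main}
Let $\phi$ be any symplectomorphism of $(\Sigma,\omega)$. Then $HF(Y_\phi,f,h,[\omega_\phi],\tau)$ is the homology of a complex generated by the fixed points in the $p_h$--sector of a smooth map $\Phi_\tau\colon S^d\Sigma\to S^d\Sigma$, and these maps can be chosen so that
\[
\sup_{D\in S^d\Sigma}\rho\big(\Phi_\tau(D),S^d\phi(D)\big)=O(\tau^{-1/2})\qquad(\tau\to\infty).
\]
In particular $\Phi_\tau\to S^d\phi$ in $C^0$.
\end{theorem}

The last sentence is Usher's assertion. The substance of the theorem lies in the following estimate for the parallel transport of vortices, whose definition is recalled in Section \ref{define}.

\begin{theorem}\label{transport}
Let $\{J_t\}_{t\in[0,1]}$ be a smooth path of $\omega$--compatible complex structures, and $F_\tau\colon S^d\Sigma\to S^d\Sigma$ the transport along it. There is a constant $C$ such that, for all large $\tau$ and all $D$,
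\[
\rho(F_\tau(D),D)\le C\tau^{-1/2}.
\]
\end{theorem}

\subsection{Outline of the argument}
The proof in \cite[Section 6]{U} follows the zeros of a moving vortex by estimating its velocity pointwise. It requires a gradient bound and exponential decay for the vortex. It then requires estimates for the Green's kernel of a $\tau$--dependent operator, obtained from heat kernel expansions near the diagonal and from a differential inequality away from it. Finally, time is cut into about $\log\tau$ intervals, and the zero set is found to move by $O(\tau^{-1/2}\log\tau)$.

We follow the energy density instead. It is within $O(\tau^{-1/2})$ of $2\pi$ times the divisor of zeros (Lemma \ref{static}), a fact that we need only at $t=0$ and $t=1$. Its time derivative is $d\sigma$, where by Cauchy--Schwarz $\|\sigma\|_{L^1}$ is at most a constant times $\tau^{-1/2}$ times the $L^2$ speed of the vortex (Lemma \ref{flux}). One integration by parts bounds that speed independently of $\tau$ (Lemma \ref{speed}). Multiple and colliding zeros need no separate treatment.

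\subsection{Remarks on earlier work}
Several ingredients are borrowed. The formula for the horizontal lift is Salamon's \cite[Theorem 5.1]{Sal}; we verify it below. Lemma \ref{energy} is classical (see Jaffe and Taubes \cite{JT}), and the lower bound on the spectrum in Lemma \ref{speed} also appears in \cite{U}. The form $\mu$ of Section \ref{basic} is the gauge-invariant Jacobian of Ginzburg--Landau theory. Its use as a proxy for the zero set is familiar from Jerrard and Soner \cite{JS} and, for the self-dual energy, from Parise, Pigati and Stern \cite{PPS}. Bounding the motion of a Jacobian by the product of a kinetic and a static energy is the idea of the product estimate of Sandier and Serfaty \cite{SS}, of which Lemma \ref{flux} is an elementary analogue. Concentration of vortices at their zeros was proved in qualitative form by Hong, Jost and Struwe \cite{HJS} and by Doan \cite{Doan}.

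What is new here, as far as I know, is the application of these ideas to Salamon's connection, and the resulting rate. No estimate from the works just named is assumed. Beyond the definitions, we use the Poincar\'e--Lelong formula and the standard gradient bound for the Green's function of the scalar Laplacian.

\section{Defining the monodromy}\label{define}

\subsection{Conventions}
A compatible complex structure $J$ gives a metric $g=\omega(\cdot,J\cdot)$ with area form $\omega$. Norms of complex forms are Hermitian, so that $|dz|^2=2$ on the Euclidean plane, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. The pointwise Hermitian product in a line bundle is written $\bar s s'$. A 1--form $\alpha$ of type $(1,0)$ or $(0,1)$ has $|\re\alpha|=|\im\alpha|=|\alpha|/\sqrt2$, and in the first case $\im\alpha=*\re\alpha$.

If $s$ is a section of a Hermitian line bundle with unitary connection $B$, the Leibniz rule gives
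\begin{equation}\label{leibniz}
d\im(\bar s\,d_Bs)=\big(|\partial_Bs|^2-|\delbar_Bs|^2\big)\omega-|s|^2\,iF_B .
\end{equation}

\subsection{Transport of vortices}
Let $L\to\Sigma$ be a Hermitian line bundle of degree $d$, and let $\tau\int_\Sigma\omega>2\pi d$. A \emph{$J$--vortex} consists of a unitary connection $A$ and a section $\theta$ of $L$ with
\begin{equation}\label{vortex}
\delbar_{J,A}\theta=0,\qquad iF_A=\tau w\,\omega,\qquad\text{where } w=1-|\theta|^2 .
\end{equation}
Taking the zero divisor of $\theta$ identifies the $J$--vortices modulo gauge with $S^d(\Sigma,J)$ (see \cite{GP}). The space of all pairs $(A,\theta)$ carries the symplectic form
\[
\Theta\big((a,\psi),(a',\psi')\big)=-\int_\Sigma a\wedge a'+2\tau\int_\Sigma\im(\bar\psi\psi')\,\omega ,
\]
which is independent of $J$. Together with the complex structure $(a,\psi)\mapsto(*a,i\psi)$ it gives the squared norm $\|a\|^2+2\tau\|\psi\|^2$.

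Given a path $J_t$, the moduli spaces of $J_t$--vortices form a smooth bundle $\mathcal M\to[0,1]$, to which $\Theta$ descends as a closed, fiberwise symplectic form \cite[Sections 4 and 5]{Sal}. The $\Theta$--orthogonal complements of the fibers define a connection. Its parallel transport is the symplectomorphism
\[
F_\tau\colon S^d(\Sigma,J_0)\to S^d(\Sigma,J_1).
\]

\begin{prop}[Salamon]\label{lift}
At a $J_t$--vortex $(A,\theta)$, the horizontal lift of $\partial_t$ is represented by the variation $(a,\psi)$ of $(A,\theta)$ given by
\begin{equation}\label{apsi}
ia=2\tau\re(\bar\theta\eta),\qquad i\psi=\delbar_A^*\eta,
\end{equation}
where $\eta\in\Omega^{0,1}(L)$ is the unique solution of
\begin{equation}\label{eta}
\delbar_A\delbar_A^*\eta+\tau|\theta|^2\eta=\tfrac12\,d_A\theta\circ\dot J_t .
\end{equation}
\end{prop}

\begin{proof}
The operator in \eqref{eta} is elliptic and self-adjoint, and it is positive because $\theta$ has finitely many zeros. So $\eta$ exists and is unique. The linearizations of \eqref{vortex} are
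\[
\delbar_A\psi+a^{0,1}\theta=-\tfrac i2\,d_A\theta\circ\dot J_t,\qquad d(ia)=-2\tau\re(\bar\theta\psi)\,\omega .
\]
Since $ia^{0,1}=\tau\bar\theta\eta$, the first is \eqref{eta}. Since $\delbar_A^*\eta=-i*d_A\eta$, and $\overline{d_A\theta}\wedge\eta=0$ for reasons of type, we have $d(\bar\theta\eta)=\bar\theta\,d_A\eta=-\bar\theta\psi\,\omega$, which gives the second.

Any vertical variation $(a',\psi')$ lies in the space of solutions of $\delbar_A\psi'+a'^{\,0,1}\theta=0$. On that space
\[
\langle a',a\rangle+2\tau\re\langle\psi',\psi\rangle=2\tau\re\langle a'^{\,0,1}\theta+\delbar_A\psi',-i\eta\rangle=0 .
\]
The space is complex, so $(a,\psi)$ is also $\Theta$--orthogonal to it.
\end{proof}

\subsection{The groups $HF$}\label{HF}
We recall the definition from \cite[Section 2]{U}. Write $Y_\phi=\mathbb R\times\Sigma/(t+1,x)\sim(t,\phi(x))$, and regard $\Sigma$ as the fiber over $0$. Choose a closed, fiberwise positive 2--form on $Y_\phi$ in the class $[\omega_\phi]+\frac{2\pi}{\tau}PD(h)$, and let $\phi'\colon\Sigma\to\Sigma$ be the return map of its kernel. Choose a path $J_t$ from $J_0$ to $\phi'^*J_0$, constant near its ends. Let $F$ be the vortex transport along this path, with parameter $\tau$ and with the restriction of the chosen 2--form as area form. Then
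\[
S^d\phi'\circ F\colon S^d(\Sigma,J_0)\to S^d(\Sigma,\phi'^*J_0)\to S^d(\Sigma,J_0)
\]
is a symplectomorphism, and $HF(Y_\phi,f,h,[\omega_\phi],\tau)$ is by definition its fixed point Floer homology in the sector $p_h$. Any choices may be used. The generators of the complex are the fixed points in that sector, after an arbitrarily small Hamiltonian perturbation making them nondegenerate.

\section{Basic properties of the energy density}\label{basic}

To any pair $(A,\theta)$ we attach the gauge-invariant 2--form
\[
\mu=iF_A+d\im(\bar\theta\,d_A\theta),
\]
whose definition involves no complex structure. In this section $(A,\theta)$ is a $J$--vortex with zero divisor $D$, and $u=\log|\theta|$. The Poincar\'e--Lelong formula is the equation of currents
\begin{equation}\label{PL}
d*du=2\pi\delta_D-iF_A=2\pi\delta_D-\tau w\,\omega .
\end{equation}

\begin{lemma}\label{energy}
We have $0\le w\le1$ and $\mu=(|d_A\theta|^2+\tau w^2)\,\omega$. Moreover
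\[
\tau\int_\Sigma w\,\omega=\|d_A\theta\|^2+\tau\|w\|^2=2\pi d .
\]
\end{lemma}

\begin{proof}
A minimum point of $w$ is a maximum point of $u$, and there \eqref{PL} gives $w\geq0$. The formula for $\mu$ follows from \eqref{leibniz} and \eqref{vortex}. Both $iF_A$ and $\mu$ have integral $2\pi d$.
\end{proof}

Let $G$ be the Green's function of the Laplacian on functions on $(\Sigma,g)$. There is a constant $\Gamma=\Gamma(g)$, depending only on the isometry class of $g$, such that for all $x\neq y$ and $r>0$
\begin{equation}\label{green}
|d_xG(x,y)|\le\frac{\Gamma}{\dist(x,y)},\qquad\int_{B_r(y)}\frac{\omega_x}{\dist(x,y)}\le\Gamma r .
\end{equation}
The first inequality is \cite[Theorem 4.13]{Aubin}, and the second follows by using polar coordinates.

\begin{lemma}\label{static}
For every $\zeta\in C^\infty(\Sigma)$,
\[
\Big|2\pi\zeta(D)-\int_\Sigma\zeta\mu\Big|\le4\pi d\,\Gamma(\Gamma+2\pi d)\,\tau^{-1/2}\sup|d\zeta| .
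\]
\end{lemma}

\begin{proof}
The form $\bar\theta\,d_A\theta$ has type $(1,0)$ and real part $|\theta|^2du$, so its imaginary part is $|\theta|^2*du$. Hence \eqref{PL} gives
\[
2\pi\delta_D-\mu=d(w*du),
\]
and it suffices to bound $\int w|du|\,\omega$. The positive measure $\nu=2\pi\delta_D+\tau w\omega$ has mass $4\pi d$. By \eqref{PL} and \eqref{green},
\[
|du(x)|\le\Gamma\int_\Sigma\frac{d\nu(y)}{\dist(x,y)} .
\]
For fixed $y$, we use $w\le1$ on the ball of radius $r=\tau^{-1/2}$ about $y$, and $\int w\,\omega=2\pi d/\tau$ outside it, to obtain
\[
\int_\Sigma\frac{w(x)\,\omega_x}{\dist(x,y)}\le\Gamma r+\frac{2\pi d}{\tau r}=(\Gamma+2\pi d)\,\tau^{-1/2}.
\]
Integrating against $\nu$ completes the proof.
\end{proof}

\begin{lemma}\label{flux}
The derivative of $\mu$ at a vortex, in any direction $(a,\psi)$, equals $d\sigma$ for a 1--form $\sigma$ with
\[
\int_\Sigma|\sigma|\,\omega\le\Big(\frac{2\pi d}{\tau}\Big)^{1/2}\big(\|a\|^2+2\tau\|\psi\|^2\big)^{1/2}.
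\]
\end{lemma}

\begin{proof}
The derivative is the exterior derivative of
\[
ia+\im\big(\bar\psi\,d_A\theta+\bar\theta\,d_A\psi+|\theta|^2a\big).
\]
Now $\im a=-ia$ and $\im(\bar\theta\,d_A\psi)=\im(\bar\psi\,d_A\theta)+d\im(\bar\theta\psi)$, so we may take
\[
\sigma=w\,ia+2\im(\bar\psi\,d_A\theta).
\]
As $d_A\theta$ has type $(1,0)$,
\[
|\sigma|\le w|a|+\sqrt2\,|d_A\theta||\psi|\le\tau^{-1/2}\big(\tau w^2+|d_A\theta|^2\big)^{1/2}\big(|a|^2+2\tau|\psi|^2\big)^{1/2}.
\]
Integrate, using the Cauchy--Schwarz inequality and Lemma \ref{energy}.
\end{proof}

\section{Asymptotics for the transport and the monodromy}

Given a path $J_t$ with metrics $g_t$ and Gauss curvatures $K_t$, choose $M\geq1$ such that, for all $t$,
\begin{equation}\label{M}
|\dot J_t|_{g_t}\le M,\qquad K_t\ge-M,\qquad g_t\ge M^{-2}g_0,\qquad\Gamma(g_0),\Gamma(g_1)\le M ,
\end{equation}
where $|\dot J_t|$ is the operator norm. We assume from now on that $\tau\ge2M$.

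\begin{lemma}\label{speed}
The horizontal variation \eqref{apsi} satisfies $\|a\|^2+2\tau\|\psi\|^2\le2\pi dM^2$, the norms being those of $g_t$.
\end{lemma}

\begin{proof}
Put $Q=\|\delbar_A^*\eta\|^2+\tau\|\theta\eta\|^2$. By \eqref{apsi}, the quantity to be bounded is $2\tau Q$.

View $\eta$ as a section of the line bundle $\Lambda^{0,1}\otimes L\cong T\Sigma\otimes L$. The connection $B$ induced by $A$ and the Levi-Civita connection has $iF_B=(K_t+\tau w)\omega$, and $|\partial_B\eta|=|\delbar_A^*\eta|$. Integrating \eqref{leibniz} therefore gives $\|\delbar_A^*\eta\|^2\ge\int(K_t+\tau w)|\eta|^2\omega$. Since $w+|\theta|^2=1$, it follows that
\[
Q\ge\int_\Sigma(K_t+\tau)|\eta|^2\omega\ge\frac\tau2\|\eta\|^2 .
\]
Pairing \eqref{eta} with $\eta$ and using Lemma \ref{energy}, we get
\[
Q\le\frac M2\|d_A\theta\|\,\|\eta\|\le\frac M2(2\pi d)^{1/2}\Big(\frac{2Q}{\tau}\Big)^{1/2}.
\]
Thus $Q\le\pi dM^2/\tau$.
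\end{proof}

\begin{proof}[Proof of Theorem \ref{transport}]
Let $|d\zeta|_{g_0}\le1$, so that $|d\zeta|_{g_t}\le M$ for all $t$. The integral $\int\zeta\mu$ is a smooth function on $\mathcal M$. Let $I(t)$ be its value at time $t$ along the horizontal path from $D$ to $F_\tau(D)$. By Proposition \ref{lift} and Lemmas \ref{flux} and \ref{speed},
\[
|I'(t)|=\Big|\int_\Sigma d\zeta\wedge\sigma\Big|\le2\pi dM^2\,\tau^{-1/2}.
\]
By Lemma \ref{static}, each of $|2\pi\zeta(D)-I(0)|$ and $|2\pi\zeta(F_\tau(D))-I(1)|$ is at most $4\pi dM^2(M+2\pi d)\tau^{-1/2}$. Adding the three contributions and taking the supremum over $\zeta$ yields
\begin{equation}\label{final}
\rho(F_\tau(D),D)\le dM^2(1+4M+8\pi d)\,\tau^{-1/2}.\qedhere
\end{equation}
\end{proof}

In Theorem \ref{main} the path of complex structures itself varies with $\tau$. This causes no difficulty, since \eqref{final} depends on the path only through $M$.

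\begin{proof}[Proof of Theorem \ref{main}]
We specify the choices in Section \ref{HF} for large $\tau$; for the remaining values any choices will do. Let $\xi$ be a closed 2--form on $Y_\phi$ representing $2\pi PD(h)$. After adding an exact form, we may assume that $\xi|_\Sigma=\lambda\omega$, where $\lambda=2\pi d/\int_\Sigma\omega$.

For $\epsilon$ in some interval $[0,\epsilon_0]$ the form $\omega_\phi+\epsilon\xi$ is positive on the fibers. Its return map $\phi_\epsilon$ depends smoothly on $\epsilon$, and $\phi_0=\phi$. The map $\phi_\epsilon$ preserves $(1+\lambda\epsilon)\omega$, and hence $\omega$. Fix a smooth function $\chi\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and let $J^\epsilon_t$ be the complex structure determined by the orientation and the metric
\[
(1-\chi(t))\,g_0+\chi(t)\,\phi_\epsilon^*g_0 .
\]
This is a path from $J_0$ to $\phi_\epsilon^*J_0$. One constant $M$ satisfies \eqref{M} for all of these paths. For the first three conditions this follows from the compactness of $[0,1]\times[0,\epsilon_0]$. For the last, note that $\omega(\cdot,J_1^\epsilon\cdot)=\phi_\epsilon^*g_0$ is isometric to $g_0$.

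Now take $\epsilon=1/\tau$, so that $\omega_\phi+\epsilon\xi$ lies in the class required in Section \ref{HF}. The equations \eqref{vortex} and the form $\Theta$ involve the parameter and the area form only through their product. So the transport with parameter $\tau$ and area form $(1+\lambda/\tau)\omega$ is the transport $F_{\tau+\lambda}$ for the area form $\omega$. The symplectomorphism defining $HF$ is therefore $\Psi_\tau=S^d\phi_\epsilon\circ F_{\tau+\lambda}$. By the definition of $\rho$ and by \eqref{rho},
\[
\rho\big(\Psi_\tau(D),S^d\phi(D)\big)\le\sup|d\phi_\epsilon|\cdot\rho\big(F_{\tau+\lambda}(D),D\big)+d\,\sup_{x}\dist_{g_0}(\phi_\epsilon(x),\phi(x)).
\]
Uniformly in $D$, the first term is $O(\tau^{-1/2})$ by \eqref{final}, and the second is $O(\tau^{-1})$.

Finally, let $\Phi_\tau$ be a Hamiltonian perturbation of $\Psi_\tau$ with nondegenerate fixed points, uniformly within $\rho$--distance $1/\tau$ of $\Psi_\tau$. Its fixed points in the $p_h$--sector generate a complex whose homology is $HF(Y_\phi,f,h,[\omega_\phi],\tau)$, and it satisfies the stated estimate.
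\end{proof}

\end{document}
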